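\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\mes}{\mathrm{mes}}
\newcommand{\eps}{\varepsilon}

\title[Toral translations and convex bodies]{Ergodic sums for toral translations and convex bodies: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
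We give a short proof of the theorem of Dolgopyat and Fayad on the limit distribution of the discrepancy of a random toral translation relative to a strictly convex analytic body. The average over the translation vector is unfolded into a Riemann sum over integer matrices, which we evaluate directly. The proof uses no mixing on the space of lattices, and it shows that the body does not have to be rescaled at random.
\end{abstract}

\maketitle

\section{Introduction}

A translation of the torus has no hyperbolicity, yet the ergodic sums of a discontinuous observable can obey a limit theorem if the translation is drawn at random. The model result is due to Kesten \cite{K1,K2}. For a random rotation of the circle and a random initial point, the number of visits to an interval up to time $N$, centered and divided by $\ln N$, converges to a Cauchy law. The scale of this law depends on the arithmetic of the length of the interval.

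Dolgopyat and Fayad found the counterpart of this result for convex bodies. Let $d\ge2$. A \emph{strictly convex analytic body} is a compact convex set $\cC\subset\R^d$ whose boundary is a real analytic hypersurface of positive Gaussian curvature. Let $\cC_r=r\cC$, and let $\chi_{\cC}(x)$ be the number of points of $x+\Z^d$ in $\cC$. For a body inside the unit cube this is its indicator function on $\T^d$. Put
$$D_\cC(r,\alpha,x,N)=\sum_{n=0}^{N-1}\chi_{\cC_r}(x+n\alpha)-N\Vol(\cC_r).$$

\begin{theo}[{\cite[Theorem 2]{DF1}}]\label{ThRandom}
For every strictly convex analytic body $\cC$ there is a distribution function $\cD_\cC$ with the following property. If $0<r_1<r_2$ and $(r,\alpha,x)$ is uniformly distributed on $[r_1,r_2]\times\T^d\times\T^d$, then for all $z\in\R$
$$\lim_{N\to\infty}\mathbb P\left(\frac{D_\cC(r,\alpha,x,N)}{r^{\frac{d-1}2}N^{\frac{d-1}{2d}}}\le z\right)=\cD_\cC(z).$$
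\end{theo}

Our purpose is to give a simpler proof of this theorem, together with the formula for $\cD_\cC$, which is stated in Proposition \ref{PrFormula}. The argument yields the following stronger statement. Theorem \ref{ThRandom} follows from it by integrating in $r$ and using dominated convergence.

\begin{theo}\label{ThFixed}
For every strictly convex analytic body $\cC$ there is a continuous distribution function $\cD_\cC$ such that for every fixed $r>0$ and all $z\in\R$
$$\lim_{N\to\infty}\mes\left\{(\alpha,x)\in\T^d\times\T^d:\ \frac{D_\cC(r,\alpha,x,N)}{r^{\frac{d-1}2}N^{\frac{d-1}{2d}}}\le z\right\}=\cD_\cC(z).$$
\end{theo}

\begin{remark}
That $r$ can be fixed is suggested in the remark following Theorem 2 of \cite{DF1}. We know of no earlier proof. For the higher dimensional versions of Kesten's Cauchy law, a removal of the auxiliary randomness has been announced in \cite{An}, using equidistribution on the space of affine lattices.
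\end{remark}

The proof in \cite{DF1} is outlined again in \cite{DF2} and is adapted to a class of $\Z^2$ actions in \cite{Wu}. We keep its starting point: the Fourier series, the lattice attached to $(N,\alpha)$ by the correspondence of Dani \cite{Da}, and the series describing the limit. The rest changes in three ways.

First, a dummy random variable turns the discrepancy into an exact Fourier series on $\T^{d+1}$. The phases coming from $x$ are then exactly uniform, and reduced bases are not needed. Second, one application of Parseval's identity replaces the successive truncations and the exceptional set of \cite[Section 3]{DF1}. Third, and this is the main point, the average over $\alpha$ is a Riemann sum over integer matrices, and the phases coming from $\partial\cC$ cancel in this sum by telescoping. This replaces both the equidistribution theorem for expanding horospheres \cite[Theorem 5.8]{MS} and the averaging in $r$.

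Apart from textbook analysis we use three classical facts, each stated where it is needed: the asymptotics of the Fourier transform of a convex body, Siegel's mean value formula and Mahler's compactness criterion. The results of \cite{DF1} on flows and their applications are not discussed here.

\smallskip
\noindent{\bf Plan of the paper.} Section \ref{ScLimit} describes $\cD_\cC$. In Section \ref{ScNonRes} we discard the non-resonant harmonics. The exact expansion used there comes from viewing the ergodic sum as a count of lattice points in a cylinder, as in Marklof \cite{Mar}. The use of Parseval's identity for a randomly translated body goes back to Kendall \cite{Ke}. Section \ref{ScLat} contains the unfolding, which for closed horocycles is classical (see \cite{Sa}), and a sieve in the manner of Ekedahl \cite{Ek}. The density of the matrices that survive the sieve is known \cite{MRW}, but we do not need its value. In Section \ref{ScOsc} we treat the oscillating phases by differencing, in the spirit of van der Corput, and prove Theorem \ref{ThFixed}. Lemma \ref{LmAffine} there is a shortened form of the idea of \cite[Section 5.2]{DF1}, which isolates one term of a sum near its singular set. Section \ref{ScCont} shows that $\cD_\cC$ is continuous. This is needed to obtain the limit at every $z$.

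\section{The limit distribution}\label{ScLimit}

\subsection{Notation}
We write $e(t)=e^{2\pi it}$. Constants $C$ may depend on $\cC$ and may change from line to line. For $X\ne0$, let $K(X)$ be the Gaussian curvature of $\partial\cC$ at the point with outer normal $X/|X|$. The support function $P(X)=\max_{y\in\cC}(X,y)$ is continuous and positively homogeneous of degree one. It is analytic on $\R^d\setminus\{0\}$, because the Gauss map is an analytic diffeomorphism.

Translating $\cC$ only shifts $x$. So if $\cC$ has a center of symmetry we put it at the origin, and then $P$ and $K$ are even. We call this the \emph{symmetric case}.

Let $G=\mathrm{SL}(d+1,\R)$ and $\Gamma=\mathrm{SL}(d+1,\Z)$, so that $M=G/\Gamma$ is the space of unimodular lattices. The Haar measure $dg$ is normalized to give $M$ mass one. For $g\in G$ and $m\in\Z^{d+1}$ we write $gm=(X_m,Z_m)\in\R^d\times\R$.

Let $T^\infty$ be the compact group of pairs $(\theta,b)$, where $\theta\in\T^{d+1}$ and $b:\Z^{d+1}\to\T$ satisfies
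$$b_{pm}=p\,b_m\quad(p=0,1,2,\dots),\qquad\text{and also}\quad b_{-m}=b_m\ \text{ in the symmetric case.}$$
Let $\cZ$ be the set of primitive vectors of $\Z^{d+1}$. In the symmetric case we keep only those whose first nonzero coordinate is positive. Then $T^\infty\cong\T^{d+1}\times\T^{\cZ}$, so under Haar measure $\theta$ and the $b_m$, $m\in\cZ$, are independent and uniform. Set
$$\cM=(G\times T^\infty)/\Gamma,\qquad\text{where}\quad(g,\theta,b)\gamma=(g\gamma,\gamma^t\theta,b\circ\gamma).$$
This is a bundle over $M$ with compact fibers. The measure $dg\,d\theta\,db$ induces a probability measure $\mu$ on it.

\subsection{The formula}
For $X_m\neq0$ let
$$\ell_m(g,\theta,b)=\frac1{\pi^2}\,\frac{\sin 2\pi\bigl(b_m+(m,\theta)-\frac{d-1}8\bigr)}{K(X_m)^{1/2}\,|X_m|^{\frac{d+1}2}}\cdot\frac{\sin\pi Z_m}{Z_m}.$$
The action of $\Gamma$ permutes these functions.

\begin{prop}\label{PrFormula}
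For almost every $g$ the series $\cL=\sum_{m\ne0}\ell_m$ converges unconditionally in $L^2(T^\infty)$. It defines a function on $\cM$, and
$$\cD_\cC(z)=\mu\{\cL\le z\}.$$
\end{prop}

\begin{remark}
This is the formula of \cite[Proposition 2.1]{DF1}. Indeed, the law of $\cL$ over a given lattice does not depend on the choice of a basis. Grouping the terms $\pm pm$, with $m$ primitive and $p\geq1$, and writing $b'_m$ for $b_{-m}$, gives the two series of that paper.
\end{remark}

The curvature of $\cC_r$ is $r^{1-d}K$, so replacing $\cC$ by $\cC_r$ multiplies $\cL$ by $r^{\frac{d-1}2}$. \emph{We may therefore assume from now on that $r=1$.}

\section{Non-resonant harmonics}\label{ScNonRes}

\subsection{An exact expansion}
We regard $\alpha$ as a row vector in $[0,1)^d$ and put
$$Q=N^{1/d},\qquad g_{N,\alpha}=\begin{pmatrix}Q^{-1}I_d&0\\ N\alpha&N\end{pmatrix}\in G .$$
For $g=g_{N,\alpha}$ and $m=(k,j)\in\Z^d\times\Z$ we have $X_m=k/Q$ and $Z_m=N((k,\alpha)+j)$. The symbol $\E$ denotes the average over $(\alpha,\theta)\in[0,1)^d\times\T^{d+1}$. Let $\hat\chi(k)=\int_\cC e((k,y))\,dy$.

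\begin{lemma}\label{LmExact}
For each $\alpha$, the function $x\mapsto N^{-\frac{d-1}{2d}}D_\cC(1,\alpha,x,N)$ on $\T^d$ has the same distribution as the following function in $L^2(\T^{d+1})$:
$$\Delta_N(\alpha,\theta)=\sum_{m=(k,j),\ k\ne0}Q^{\frac{d+1}2}\hat\chi(k)\,\frac{\sin\pi Z_m}{\pi Z_m}\,e((m,\theta)).$$
\end{lemma}

\begin{proof}
For $\theta=(x,s)\in\T^d\times\T$ let
$$S(\theta)=\sum_{n\in\Z:\ -N/2\le n+s<N/2}\chi_\cC\bigl((n+s)\alpha-x\bigr).$$
For fixed $s$ this is an ergodic sum of length $N$ whose initial point is uniform on $\T^d$. So $S-N\Vol(\cC)$ is distributed as the discrepancy. Substituting $t=n+s$, we find that the Fourier coefficient of $S$ at $m=(k,j)$ is
$$\hat\chi(k)\int_{-N/2}^{N/2}e\bigl(-t((k,\alpha)+j)\bigr)\,dt=N\hat\chi(k)\frac{\sin\pi Z_m}{\pi Z_m}.$$
For $k=0$ this is $N\Vol(\cC)$ if $j=0$, and zero otherwise. Finally $N\cdot N^{-\frac{d-1}{2d}}=Q^{\frac{d+1}2}$.
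\end{proof}

\subsection{Truncation}
By the stationary phase formula for convex bodies \cite{He}, for $k\in\Z^d\setminus\{0\}$,
\begin{equation}\label{Herz}
\hat\chi(k)=a(k)+\overline{a(-k)}+O\bigl(|k|^{-\frac{d+3}2}\bigr),\qquad a(k)=\frac{e\bigl(P(k)-\frac{d-1}8\bigr)}{2\pi i\,K(k)^{1/2}|k|^{\frac{d+1}2}}.
\end{equation}
For $0<\eps<1$ let $V_\eps=\{(X,Z):\eps\le|X|\le1/\eps,\ |Z|\le1/\eps\}$. Fix an even continuous function $\psi_\eps:\R^{d+1}\to[0,1]$ that equals $1$ on $V_\eps$ and vanishes outside $V_{\eps/2}$. The locally finite sum
$$\cL_\eps=\sum_m\psi_\eps(gm)\,\ell_m$$
is a continuous function on $\cM$. We will evaluate it at the random point
$$\omega_N=(g_{N,\alpha},\theta,b^P)\Gamma\in\cM,\qquad\text{where}\quad b^P_{(k,j)}=P(k)\bmod1 .$$

\begin{lemma}\label{LmTrunc}
{\rm(a)} $\displaystyle\lim_{\eps\to0}\limsup_{N\to\infty}\E\min\bigl(1,|\Delta_N-\cL_\eps(\omega_N)|^2\bigr)=0$.

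{\rm(b)} The series $\cL$ converges as stated in Proposition \ref{PrFormula}, and $\cL_\eps\to\cL$ in $\mu$-measure as $\eps\to0$.
\end{lemma}

\begin{proof}
Let $w(X,Z)=|X|^{-(d+1)}(1+Z^2)^{-1}$ and $W=\min(1,w)$. Then
\begin{equation}\label{Wint}
\int_\R W(X,Z)\,dZ\le4\min\bigl(|X|^{-(d+1)},|X|^{-\frac{d+1}2}\bigr).
\end{equation}
The right side is integrable on $\R^d$, since $d\ge2$. So $W\in L^1(\R^{d+1})$.

(a) At $\omega_N$ we have $\ell_m=2\,\mathrm{Re}\bigl[Q^{\frac{d+1}2}a(k)e((m,\theta))\bigr]\frac{\sin\pi Z_m}{\pi Z_m}$. Hence the Fourier series of $\cL_\eps(\omega_N)$ in $\theta$ is obtained from that of $\Delta_N$ by replacing $\hat\chi(k)$ with $\psi_\eps(X_m,Z_m)(a(k)+\overline{a(-k)})$.

By \eqref{Herz}, the $m$-th coefficient of the difference has squared modulus at most $Cw(X_m,Z_m)$. If $(X_m,Z_m)\in V_\eps$ the main terms cancel, and the bound improves to $C|k|^{-2}w\le C\eps^{-(d+3)}Q^{-2}W$. Parseval's identity and the inequality $\min(1,\sum t_i)\le\sum\min(1,t_i)$ for $t_i\geq 0$ give
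$$\int\min\bigl(1,|\Delta_N-\cL_\eps(\omega_N)|^2\bigr)d\theta\le C\sum_{m:\,k\ne0}\Bigl(W\mathbf 1_{V_\eps^c}+\eps^{-(d+3)}Q^{-2}W\Bigr)(g_{N,\alpha}m).$$
For $k\ne0$ the number $(k,\alpha)$ is uniform modulo $1$. Thus for any Borel function $f\ge0$
\begin{equation}\label{Mean}
\E\sum_{m:\,k\ne0}f(g_{N,\alpha}m)=Q^{-d}\sum_{k\ne0}\int_\R f(k/Q,Z)\,dZ .
\end{equation}
For $f=W$ and $f=W\mathbf 1_{V_\eps^c}$ these Riemann sums tend to $\int f$, by dominated convergence. Indeed, the inner integral is almost everywhere continuous in $X$, and the integrable bound \eqref{Wint} at $k/Q$, $k\neq0$, is at most $C$ times its value at any point of the cube of side $1/Q$ centered there. So the $\limsup$ in (a) is at most $C\int_{V_\eps^c}W$, which tends to $0$ with $\eps$.

(b) Siegel's formula \cite{Si} states that $\int_M\sum_{m\ne0}f(gm)\,dg=\int_{\R^{d+1}}f$ for Borel $f\ge0$. So for almost every $g$ we have $X_m\neq0$ for all $m\ne0$, and $\sum W(gm)<\infty$. For such $g$ also $\sum w(gm)<\infty$. Now $|\ell_m|^2\le Cw(gm)$, and $\ell_m$ contains only the harmonics $\pm m$ in $\theta$. Hence the series converges unconditionally, and
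$$\|\cL-\cL_\eps\|^2_{L^2(T^\infty)}\le C\sum_{m\neq0:\ gm\notin V_\eps}w(gm)\longrightarrow0.\qedhere$$
\end{proof}

\section{Lattices and integer matrices}\label{ScLat}

\subsection{Unfolding}
Let $\cA$ be the space of real $d\times(d+1)$ matrices, $\nu=d(d+1)$ its dimension, and $\cA^\circ$ the open subset of matrices of rank $d$. For $A\in\cA^\circ$ choose a row $c$ with $\binom Ac\in G$. The other such rows are $c+uA$, $u\in\R^d$. For $\Phi\in C_c(G)$ put
$$\Phi^*(A)=\int_{\R^d}\Phi\binom A{c+uA}du .$$
This does not depend on $c$. Since $c$ can be chosen continuously in $A$, we have $\Phi^*\in C_c(\cA^\circ)$. A right translation of $\Phi$ by $g\in G$ replaces $\Phi^*(A)$ by $\Phi^*(Ag)$, and $A\mapsto Ag$ preserves Lebesgue measure. By uniqueness of Haar measure there is a constant $c_0$ such that
\begin{equation}\label{Haar}
\int_\cA\Phi^*(A)\,dA=c_0\int_G\Phi\,dg .
\end{equation}

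Let $B_\gamma$ denote the first $d$ rows of $\gamma\in\Gamma$, and let $\cP=\{B_\gamma:\gamma\in\Gamma\}$. Expanding the determinant along the last row, we see that an integer matrix lies in $\cP$ exactly when its $d\times d$ minors have no common factor. Equivalently, it has rank $d$ modulo every prime.

\begin{lemma}\label{LmUnfold}
For $\Phi\in C_c(G)$ and any function $h$ on $\cP$,
$$\int_{[0,1)^d}\sum_{\gamma\in\Gamma}\Phi(g_{N,\alpha}\gamma)\,h(B_\gamma)\,d\alpha=Q^{-\nu}\sum_{B\in\cP}\Phi^*(B/Q)\,h(B).$$
\end{lemma}

\begin{proof}
Fix $\gamma_0=\binom Bc\in\Gamma$. We have $B_\gamma=B$ exactly when $\gamma\gamma_0^{-1}=\left(\begin{smallmatrix}I_d&0\\ n&1\end{smallmatrix}\right)$ with $n\in\Z^d$. In that case
$$g_{N,\alpha}\gamma=\binom{B/Q}{Nc+u\,(B/Q)},\qquad u=Q^{d+1}(\alpha+n).$$
As $\alpha$ and $n$ vary, $u$ covers $\R^d$ once, and $d\alpha=Q^{-\nu}du$. So these $\gamma$ contribute $Q^{-\nu}\Phi^*(B/Q)h(B)$.
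\end{proof}

\subsection{A sieve}
For an integer $y\ge2$, let $\cP_y\supset\cP$ be the set of integer matrices that have rank $d$ modulo every prime $p\le y$. This set is periodic modulo $y!$. It therefore has a density $\kappa_y$, which decreases to a limit $\kappa$ as $y\to\infty$.

\begin{lemma}\label{LmSieve}
If $\cK\subset\cA^\circ$ is compact, then at most $C_\cK Q^\nu/y$ matrices $B\in\cP_y\setminus\cP$ satisfy $B/Q\in\cK$.
\end{lemma}

\begin{proof}
The columns of such a $B$ span $\R^d$ and have length at most $\rho Q$, where $\rho=\rho(\cK)$. For some prime $p>y$ they lie in a hyperplane modulo $p$. That is, they lie in one of the at most $2p^{d-1}$ sublattices $\Lambda\subset\Z^d$ of index $p$.

This $\Lambda$ contains $d$ independent vectors of length at most $\rho Q$. So it has a fundamental domain, of volume $p$, inside the ball of radius $d\rho Q$ about the origin. Comparing volumes, we see that $\Lambda$ has at most $C(\rho Q)^d/p$ points of length at most $\rho Q$. Hence the prime $p$ accounts for at most
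$$2p^{d-1}\bigl(C(\rho Q)^d/p\bigr)^{d+1}=C_\cK Q^\nu p^{-2}$$
matrices. Now sum over $p>y$.
\end{proof}

\section{Oscillating phases}\label{ScOsc}

It remains to find the limit law of the point $\omega_N$.

\begin{prop}\label{PrEqui}
As $N\to\infty$, $\omega_N$ converges in distribution to $\mu$.
\end{prop}

We test this on characters of $T^\infty$. Let $l=(l_m)_{m\in\cZ}$ be a family of integers, only finitely many of them nonzero, and put
$$F(A)=\sum_{m\in\cZ}l_mP(Am),\qquad A\in\cA .$$
The value of the character $e(\sum l_mb_m)$ at $b=b^P\circ\gamma$ is $e(F(B_\gamma))$.

\subsection{Two lemmas on the phase}

\begin{lemma}\label{LmAffine}
If $l\ne0$ then $F$ is not an affine function.
\end{lemma}

\begin{proof}
Suppose it is. Pick $m$ with $l_m\ne0$, a matrix $A_0$ with kernel $\R m$, and a row $\xi$ with $\xi m=1$. Consider $F(A_0+X\xi)$ as a function of the column $X\in\R^d$. The terms with $m'\ne\pm m$ are smooth near $X=0$, because $A_0m'\ne0$. So the sum of the remaining terms,
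$$\varphi(X)=l_mP(X)+l_{-m}P(-X),$$
is differentiable at $0$. (In the symmetric case $-m\notin\cZ$, and we set $l_{-m}=0$.) Being positively homogeneous of degree one, $\varphi$ is linear. Hence
$$0=\varphi(X)+\varphi(-X)=(l_m+l_{-m})\bigl(P(X)+P(-X)\bigr).$$
The last factor is positive for $X\neq0$, so $l_{-m}=-l_m\ne0$. This is impossible in the symmetric case. In the other case we get $P(X)-P(-X)=2(x_0,X)$ for some $x_0\in\R^d$. Then $\cC-x_0$ has an even support function, so $x_0$ is a center of symmetry of $\cC$, a contradiction.
\end{proof}

\begin{lemma}\label{LmSum}
For $\Psi\in C_c(\cA^\circ)$,
$$\lim_{Q\to\infty}Q^{-\nu}\sum_{B\in\cP}\Psi(B/Q)\,e(F(B))=\begin{cases}\kappa\int\Psi\,dA&\text{if }l=0,\\ 0&\text{if }l\ne0.\end{cases}$$
\end{lemma}

\begin{proof}
By Lemma \ref{LmSieve} it is enough to prove this for each fixed $y$, with $\cP_y$ and $\kappa_y$ in place of $\cP$ and $\kappa$. For $l=0$ we then have an ordinary Riemann sum over a periodic set.

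Let $l\ne0$ and $q=y!$. The function $F$ is analytic on the set $\Omega$ of matrices $A$ such that $Am\ne0$ whenever $l_m\ne0$. This set is connected and dense, since its complement is a finite union of subspaces of codimension $d\ge2$. By Lemma \ref{LmAffine} there is a matrix unit $E$ for which the partial derivative $\partial_EF$ is not constant on $\Omega$. The level sets of a nonconstant analytic function on a connected open set are null. So the open set
$$\Omega'=\{A\in\Omega:\ q\,\partial_EF(A)\notin\Z\}$$
has full measure in $\cA$. The upper limit of the modulus of our normalized sum is at most $\int|\Psi|$, and $C_c(\Omega')$ is dense in $L^1(\cA)$. We may thus assume that $\Psi\in C_c(\Omega')$. Put
$$\Psi_1=\frac{\Psi}{1-e(q\,\partial_EF)}\in C_c(\Omega'),\qquad t(B)=\Psi_1(B/Q)\,e(F(B)).$$
By homogeneity, uniformly for $A=B/Q$ in the support of $\Psi$,
$$F(B+qE)-F(B)=Q\bigl(F(A+qE/Q)-F(A)\bigr)=q\,\partial_EF(A)+O(1/Q).$$
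Since $\Psi_1$ is uniformly continuous, it follows that, uniformly in $B$,
$$\Psi(B/Q)\,e(F(B))=t(B)-t(B+qE)+o(1).$$
All terms here vanish except for $O(Q^\nu)$ integer matrices $B$. Sum over $B\in\cP_y$. The terms $t(B)$ and $t(B+qE)$ cancel, because $\cP_y+qE=\cP_y$. What remains is $o(Q^\nu)$.
\end{proof}

\subsection{Proof of Proposition \ref{PrEqui}}
We claim that for every $\Phi\in C_c(G\times T^\infty)$
\begin{equation}\label{Vague}
\E\sum_{\gamma\in\Gamma}\Phi\bigl((g_{N,\alpha},\theta,b^P)\gamma\bigr)\longrightarrow c_0\kappa\int\Phi\,dg\,d\theta\,db .
\end{equation}
First let $\Phi=\Phi_0(g)\,e\bigl((m_0,\theta)+\sum l_mb_m\bigr)$, with $\Phi_0\in C_c(G)$ and $m_0\in\Z^{d+1}$. If $m_0\ne0$, both sides vanish. If $m_0=0$, then by Lemma \ref{LmUnfold} the left side is the sum of Lemma \ref{LmSum} with $\Psi=\Phi_0^*$. So \eqref{Vague} follows from that lemma and \eqref{Haar}.

For general $\Phi$, fix a nonnegative $\Phi_1\in C_c(G)$ equal to $1$ on the projection of the support of $\Phi$. By the Stone--Weierstrass theorem, for each $\delta>0$ there is a linear combination $\Phi'$ of functions of the above form with $|\Phi-\Phi'|\le\delta\Phi_1$. Applying \eqref{Vague} to $\Phi'$ and $\Phi_1$ proves the claim.

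Every $\phi\in C_c(\cM)$ has the form $\sum_\gamma\Phi(\,\cdot\,\gamma)$. To obtain $\Phi$, multiply the lift of $\phi$ by a function in $C_c(G)$ whose $\Gamma$-translates sum to $1$ over the support of $\phi$. Thus \eqref{Vague} says that $\E\,\phi(\omega_N)\to c_0\kappa\int\phi\,d\mu$.

Finally, no mass escapes. Let $\delta<1$. The nonzero vectors of $g_{N,\alpha}\Z^{d+1}$ with $k=0$ have length at least $N$. So by \eqref{Mean}, this lattice has a nonzero vector shorter than $\delta$ with probability at most $C\delta^{d+1}$. By Mahler's criterion \cite{Mah}, the lattices with no such vector form a compact subset of $M$. Hence the laws of $\omega_N$ are tight. This forces $c_0\kappa=1$ and proves the proposition. \qed

\subsection{Proof of Theorem \ref{ThFixed} and Proposition \ref{PrFormula}}
Let $f:\R\to\R$ be bounded and Lipschitz. Since $\cL_\eps$ is continuous, Proposition \ref{PrEqui} gives $\E f(\cL_\eps(\omega_N))\to\int f(\cL_\eps)\,d\mu$. Letting $\eps\to0$ and using Lemma \ref{LmTrunc}, we obtain $\E f(\Delta_N)\to\int f(\cL)\,d\mu$. By Lemma \ref{LmExact}, the normalized discrepancy converges in distribution to $\cL$. The law of $\cL$ has no atoms, by Proposition \ref{PrAtoms} below, so the distribution functions converge at every $z$. \qed

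\section{Continuity of the function $\cD_\cC$}\label{ScCont}

\begin{prop}\label{PrAtoms}
For every $z\in\R$ we have $\mu\{\cL=z\}=0$.
\end{prop}

\begin{proof}
For $(\beta,\zeta,\tau)\in\T^3$ let
$$\Xi(\beta,\zeta,\tau)=\sum_{p\ge1}p^{-\frac{d+3}2}\sin(2\pi p\zeta)\,\sin2\pi\bigl(p\beta+p\tau-\tfrac{d-1}8\bigr).$$
In the symmetric case, add to this the same series with $-\tau$ in place of $\tau$. For almost every $g$ and each $m\in\cZ$, the terms of $\cL$ that involve $b_m$ add up to $c_m(g)\,\Xi(b_m,Z_m/2,(m,\theta))$, with $c_m(g)\ne0$.

Since $d\ge2$, the function $\Xi$ is $C^1$. It is not constant in $\beta$ at $(\zeta,\tau)=(1/4,0)$. So $\partial_\beta\Xi\ne0$ on some product $I\times J$ of an open arc $I\subset\T$ and a nonempty open set $J\subset\T^2$. In $G\times T^\infty$ consider the sets
$$U_m=\{b_m\in I,\ (Z_m/2,(m,\theta))\in J\},\qquad m\in\cZ.$$
On $U_m$, with the other variables fixed, $\cL$ is strictly monotone in $b_m$. By Fubini's theorem, $U_m\cap\{\cL=z\}$ is a null set.

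It remains to see that the sets $U_m$ cover almost every point. Take $m=(1,n,0,\dots,0)$ with $n\ge1$. The points $(Z_m/2,(m,\theta))$ then form an orbit of a translation of $\T^2$, which is minimal for almost every $(g,\theta)$. So infinitely many of them lie in $J$. The corresponding $b_m$ are independent and uniform, so almost surely one of them lies in $I$.
\end{proof}

\end{document}
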